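\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,xcolor,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\sfa}{\mathsf{A}}
\newcommand{\sfb}{\mathsf{B}}
\newcommand{\sfp}{\mathsf{P}}
\newcommand{\sfq}{\mathsf{Q}}
\newcommand{\calc}{\mathcal{C}}
\DeclareMathOperator{\row}{Row}
\DeclareMathOperator{\rvac}{Rvac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\flip}{Flip}
\DeclareMathOperator{\lk}{LK}
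\newcommand{\rowF}{\row_{\mathcal{F}}}
\newcommand{\rvacF}{\rvac_{\mathcal{F}}}
\newcommand{\lkb}{\lk^{\mathrm{B}}}
\newcommand{\lkpl}{\lk^{\mathrm{PL}}}
\newcommand{\oyb}{\mathcal{Y}^{\mathrm{B}}}

\title[The Lalanne--Kreweras involution is matrix inversion]{The birational Lalanne--Kreweras involution \\ is matrix inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lalanne--Kreweras involution, rowvacuation, rowmotion, noncommutative lifts, root posets, homomesy}

\begin{document}

\begin{abstract}
Hopkins and Joseph lifted the Lalanne--Kreweras involution on Dyck paths to a birational map, namely rowvacuation of the Type~A root poset, and proved that the symmetries of the valley and major index statistics survive. We show that these symmetries come from the diagonal of a matrix identity, which determines the map and holds over noncommutative rings. This gives a closed formula for the map. We also prove that the birational valley symmetry holds for a root poset exactly when it is of coincidental type. We settle the conjectures of Hopkins and Joseph on Type~B (with one constant corrected) and on the OY-invariant, and we answer their question about fixed points of the piecewise-linear involution with a product formula.
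\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\sfa^n$ be the set of integer intervals $[i,j]$ with $1\le i\le j\le n$, ordered by inclusion. This is the \dfn{root poset of Type~A}. Its antichains encode Dyck paths of semilength $n+1$, with one element for each valley. An antichain $A$ is determined by its set $I$ of left endpoints and its set $J$ of right endpoints. The \dfn{Lalanne--Kreweras involution}~\cite{Kr,La}, in the form given by Panyushev~\cite{Pa1}, sends $A$ to the antichain $\lk(A)$ with left endpoints $[1,n]\setminus J$ and right endpoints $[1,n]\setminus I$. It accounts for the symmetric distribution of the cardinality $\#A$ and of the major index $\sum_{[i,j]\in A}(i+j)$.

Hopkins and Joseph~\cite{HJ} recognized $\lk$ as \dfn{rowvacuation}, a product of toggles that makes sense on every graded poset. Using the toggles of Einstein and Propp~\cite{EP}, they obtained a piecewise-linear (PL) involution $\lkpl$ of $\rr^{\sfa^n}$ and a birational involution $\lkb$ of $\rr_{>0}^{\sfa^n}$, depending on a parameter $\kappa$. Their main theorem lifts the two symmetries to $\lkb$. They deduce it from the identities
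\begin{equation} \label{eq:HJ}
h_i(\pi)\,h_i(\lkb\pi)=\kappa^2, \qquad\text{where } h_i(\pi)\coloneqq\prod_{j\ge i}\pi([i,j])\prod_{j\le i}\pi([j,i]).
\end{equation}
Identities of this kind, which say that a statistic has the same (geometric) mean on every orbit, are called \dfn{homomesies}.

\medskip

These are $n$ conditions on $\binom{n+1}{2}$ labels. In this paper we extend them to a system that determines $\lkb$ completely. The \dfn{weight} of a chain, or of a family of disjoint chains, is the product of its labels. To a labeling $\pi$ of $\sfa^n$ we attach two upper triangular $n\times n$ \dfn{chain matrices}:
\begin{align*}
U(\pi)_{ik}&\coloneqq\text{total weight of the saturated chains from $[i,n]$ down to $[k,k]$},\\
V(\pi)_{kj}&\coloneqq\text{total weight of the saturated chains from $[k,k]$ up to $[1,j]$}.
\end{align*}
If the labels do not commute, we multiply them from left to right in the stated direction of travel. Put $D\coloneqq\operatorname{diag}(1,-1,1,\ldots)$. For an antichain $A$ with endpoint sets $I$ and $J$, let $\Delta_A$ be the minor in rows $I$ and columns $J$. Finally, let $Z_{[i,j]}(\pi)$ be the total weight of the families of $j-i+1$ disjoint saturated chains that join $[i,i],\ldots,[j,j]$ to $[1,n],\ldots,[j-i+1,n]$, and let $Z_\varnothing\coloneqq1$.

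\begin{thm} \label{thm:main}
Let $\pi\in\rr_{>0}^{\sfa^n}$ and $\sigma\coloneqq\lkb\pi$. Then:
\begin{itemize}
\item $\sigma$ is the unique labeling with
\begin{equation} \label{eq:main}
U(\pi)\,D\,V(\sigma)\,D=\kappa\cdot\mathrm{Id};
\end{equation}
\item for every antichain $A$ of $\sfa^n$,
\begin{equation} \label{eq:minors}
\Delta_A(V(\sigma))\cdot\prod_{p\in\sfa^n}\pi(p)=\kappa^{\#A}\cdot\Delta_{\lk(A)}(U(\pi));
\end{equation}
\item for every $[i,j]\in\sfa^n$,
\begin{equation} \label{eq:intervals}
Z_{[i,j]}(\pi)\cdot\prod_{p\le[i,j]}\sigma(p)=\kappa^{j-i+1};
\end{equation}
\item explicitly, $\sigma([i,i])=\kappa/Z_{[i,i]}(\pi)$, and for $i<j$,
\begin{equation} \label{eq:closed}
\sigma([i,j])=\frac{Z_{[i+1,j]}(\pi)\,Z_{[i,j-1]}(\pi)}{Z_{[i,j]}(\pi)\,Z_{[i+1,j-1]}(\pi)}.
\end{equation}
\end{itemize}
The first item remains true for labelings by units of an arbitrary ring, with $\kappa$ any unit, whenever $\lkb\pi$ is defined (see Definition~\ref{def:rvac}).
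\end{thm}

For instance, label $\sfa^3$ by $a,b,c$ on the bottom rank, $x,y$ on the middle rank, and $z$ at the top. Then
\[
U(\pi)=\begin{pmatrix}axz&b(x+y)z&cyz\\0&by&cy\\0&0&c\end{pmatrix},\qquad
V(\sigma)=\kappa\begin{pmatrix}\frac1{axz}&\frac{x+y}{axy}&\frac1a\\[2pt]0&\frac1{by}&\frac1b\\[2pt]0&0&\frac1c\end{pmatrix}.
\]

The $i$th diagonal entry of~\eqref{eq:main} reads
\begin{equation} \label{eq:diag}
\pi([i,n])\cdots\pi([i,i+1])\,\pi([i,i])\cdot\sigma([i,i])\,\sigma([i-1,i])\cdots\sigma([1,i])=\kappa.
\end{equation}
Multiplying this by the same identity with $\pi$ and $\sigma$ exchanged gives~\eqref{eq:HJ}. For commuting labels, \eqref{eq:diag} appears in the proof of~\cite[Thm.~4.1]{HJ}. The cardinality homomesy is the case $[i,j]=[1,n]$ of~\eqref{eq:intervals}. Note also that in~\eqref{eq:minors} the birational involution acts on the labels while the combinatorial one acts on the minors.

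\medskip

We next ask which other root posets have the cardinality homomesy. At the combinatorial level, Defant and Hopkins~\cite{DH} showed that rowvacuation has it in Types A, B, C, D and $G_2$, and in no other crystallographic type. For the lifts the answer is different. Recall that the \dfn{chain polytope} $\calc(\sfp)$ consists of the nonnegative labelings of $\sfp$ whose sum along every chain is at most~$1$.

\begin{thm} \label{thm:types}
Let $\sfp$ be the root poset of an irreducible crystallographic root system, or Armstrong's root poset~\cite{Ar} of type $H_3$ or $I_2(m)$. Let $n$ be its number of minimal elements. The following are equivalent:
\begin{enumerate}
\item[(a)] birational rowvacuation satisfies $\prod_p\pi(p)\cdot\prod_p(\rvac\pi)(p)=\kappa^n$ identically;
\item[(b)] $\sum_p\pi(p)$ is homomesic for PL rowvacuation on $\calc(\sfp)$;
\item[(c)] $\sfp$ is of \dfn{coincidental type}: $A_n$, $B_n\simeq C_n$, $H_3$, or $I_2(m)$ (including $G_2$).
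\end{enumerate}
\end{thm}

In Type~B we prove the finer homomesies predicted in~\cite[Conjs.~5.3 and~5.7]{HJ}; see Corollary~\ref{cor:B} and Remark~\ref{rem:constant}.

The remaining conjecture of that paper, \cite[Conj.~7.5]{HJ}, concerns a birational version $\oyb$ of the \dfn{OY-invariant} of Yakimova and Panyushev~\cite{Pa2}. We prove it by writing $\oyb$ as a product along an orbit of birational rowmotion $\row$.

\begin{thm} \label{thm:oy}
For $\pi\in\rr_{>0}^{\sfa^n}$ we have $\oyb(\pi)=\kappa^{-2}\prod_{t=1}^{2n+2}(\row^t\pi)([1,1])$. The function $\oyb$ is invariant under $\row$ and $\lkb$.
\end{thm}

Lastly, $\lkpl$ (with $\kappa=1$) permutes $\frac1m\zz^{\sfa^n}\cap\calc(\sfa^n)$. By Proctor~\cite{Pr}, this set has size
\[\Omega_n(m)\coloneqq\prod_{1\le i\le j\le n}\frac{i+j+2m}{i+j}.\]
Panyushev~\cite{Pa1} counted the fixed points for $m=1$. The general case was left open, without a conjectured answer, in~\cite[Rem.~6.6]{HJ}.

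\begin{thm} \label{thm:fixed}
The number of fixed points of $\lkpl$ on $\frac1m\zz^{\sfa^n}\cap\calc(\sfa^n)$ is $0$ if $mn$ is odd, and otherwise is
\[\Omega_{\lfloor n/2\rfloor}(\lfloor m/2\rfloor)\cdot\Omega_{\lfloor(n-1)/2\rfloor}(\lceil m/2\rceil).\]
\end{thm}

\medskip

Let us place these results among earlier work. For rowmotion on a rectangle, formulas in terms of disjoint paths are due to Musiker and Roby~\cite{MR} and to Johnson and Liu~\cite{JL1}. Noncommutative toggles go back to Grinberg and were developed by Joseph and Roby~\cite{JR1}, and Grinberg and Roby~\cite{GR2} proved noncommutative periodicity for rectangles. Our main lemma is modeled on the \emph{chain shifting lemma} of~\cite{JL1,JL2} and the \emph{conversion lemma} of~\cite{GR2}. Our version follows chains to the bottom of the triangle, where rowmotion acts by taking differences, and rowvacuation then becomes an elimination procedure. Recovering the weights of a planar network from minors is a standard technique~\cite{BFZ,NY}.

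The cardinality homomesy for \emph{rowmotion} in the coincidental types was studied by Hopkins~\cite{Ho1}. Homomesies of this form pass from rowvacuation to rowmotion~\cite[\S2]{HJ}, but not conversely. Fixed points of powers of rowmotion on $\frac1m\zz^{\sfa^n}\cap\calc(\sfa^n)$ were counted by Armstrong, Stump and Thomas~\cite{AST} for $m=1$, and by Hopkins, Kim and Pfannerer~\cite{HKP} for $m=2$. The latter authors also report that Joha has claimed a proof for all $m$. Those results concern the rotations in the dihedral group generated by rowmotion and $\lkpl$. One class of reflections is treated in~\cite[\S6]{HJ}, and Theorem~\ref{thm:fixed} treats the other.

\medskip

The paper is organized as follows. Section~\ref{sec:basics} sets up rowvacuation over a ring. In Section~\ref{sec:inversion} we prove Theorem~\ref{thm:main}. Section~\ref{sec:types} deals with the other root posets, Section~\ref{sec:oy} with the OY-invariant, and Section~\ref{sec:fixed} with fixed points. Section~\ref{sec:future} lists some open problems.

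\section{Rowvacuation over a ring: definitions and basics} \label{sec:basics}

Let $\sfp$ be a finite graded poset with ranks $0,\ldots,r$. Let $\kk$ be an associative ring with~$1$, and fix a unit $\kappa\in\kk^\times$.

\subsection{Toggles}

Adjoin a minimum $\widehat0$ and a maximum $\widehat1$ to $\sfp$, and extend each $f\colon\sfp\to\kk^\times$ by $f(\widehat0)=1$ and $f(\widehat1)=\kappa$. For $p\in\sfp$, set
\[d_f(p)\coloneqq\sum_{q\lessdot p}f(q),\qquad u_f(p)\coloneqq\sum_{q\gtrdot p}f(q)^{-1},\]
with covers taken in the extended poset. The \dfn{toggle} at $p$ replaces $f(p)$ by $d_f(p)f(p)^{-1}u_f(p)^{-1}$. Writing $\mathbf t_i$ for the product of the toggles in rank $i$, \dfn{order filter rowmotion} and \dfn{order filter rowvacuation} are
\[\rowF\coloneqq\mathbf t_0\mathbf t_1\cdots\mathbf t_r,\qquad
\rvacF\coloneqq(\mathbf t_r)(\mathbf t_{r-1}\mathbf t_r)\cdots(\mathbf t_0\mathbf t_1\cdots\mathbf t_r).\]

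For positive real labels, the \dfn{down-transfer} $\nabla f\coloneqq f/d_f$ is a bijection. The antichain versions of the two maps are $\row\coloneqq\nabla\rowF\nabla^{-1}$ and $\rvac\coloneqq\nabla\rvacF\nabla^{-1}$, and $\lkb$ is $\rvac$ for $\sfp=\sfa^n$. We will use the following facts from~\cite[\S2]{HJ}:
\begin{equation} \label{eq:known}
\row\circ\rvac=\rvac\circ\row^{-1},\qquad(\rvacF f)(p)=(\rowF^{\rk(p)+1}f)(p).
\end{equation}

The PL maps are obtained by replacing $(+,\times)$ with $(\max,+)$, and subtraction-free identities carry over to them. Thus $f(\widehat0)=0$, $f(\widehat1)=\kappa$, and the PL toggle replaces $f(p)$ by $\max_{q\lessdot p}f(q)+\min_{q\gtrdot p}f(q)-f(p)$.

\subsection{The noncommutative lift}

Given $\pi\colon\sfp\to\kk^\times$, define $f_0$ from the bottom up by $f_0(p)=\pi(p)\,d_{f_0}(p)$. When $\rvacF$ is applied to $f_0$, the element $p$ is toggled $\rk(p)+1$ times. Let $f_t(p)$ be its label after $t$ of these toggles, and abbreviate $d_t\coloneqq d_{f_t}$ and $u_t\coloneqq u_{f_t}$. Then
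\begin{equation} \label{eq:toggle}
f_{t+1}(p)=d_t(p)\,f_t(p)^{-1}\,u_{t+1}(p)^{-1}\qquad(0\le t\le\rk(p)).
\end{equation}

\begin{definition} \label{def:rvac}
The labeling $\pi$ is \dfn{admissible} if all the sums $d_t(p)$ and $u_{t+1}(p)$ in~\eqref{eq:toggle} are units, so that all the $f_t(p)$ are units too. In this case we put $g(p)\coloneqq f_{\rk(p)+1}(p)$, note that $d_g(p)=d_{\rk(p)}(p)$, and define
\[(\rvac\pi)(p)\coloneqq d_g(p)^{-1}g(p).\]
For $\sfp=\sfa^n$ we again write $\lkb$ for $\rvac$.
\end{definition}

Positive real labelings are admissible, and for them this is the earlier definition. We divide on the left because rowvacuation reverses the order of multiplication, as the next proposition shows.

\begin{prop} \label{prop:involution}
If $\pi$ is admissible over $\kk$, then $\rvac\pi$ is admissible over the opposite ring $\kk^{\mathrm{op}}$, and its rowvacuation over $\kk^{\mathrm{op}}$ is $\pi$.
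\end{prop}

\begin{proof}
Put $f'_t(p)\coloneqq f_{\rk(p)+1-t}(p)$. With $s=\rk(p)-t$, the associated sums are $d'_t(p)=d_s(p)$ and $u'_{t+1}(p)=u_{s+1}(p)$. Equation~\eqref{eq:toggle} gives $f_s(p)=u_{s+1}(p)^{-1}f_{s+1}(p)^{-1}d_s(p)$, which is~\eqref{eq:toggle} for $f'$ over $\kk^{\mathrm{op}}$. This array starts at $g=d_g\cdot\rvac\pi$ and ends at $f_0=\pi\cdot d_0$, as required.
\end{proof}

For $t\le\rk(p)$ we also define the intermediate labels
\begin{equation} \label{eq:pit}
\pi_t(p)\coloneqq f_t(p)\,d_t(p)^{-1}=u_{t+1}(p)^{-1}f_{t+1}(p)^{-1},
\end{equation}
where the equality is~\eqref{eq:toggle}. Thus $\pi_0=\pi$. For positive real labels, $f_1=\nabla^{-1}\row\pi$, and $\pi_1$ agrees with $\row\pi$ in positive ranks.

\section{The Lalanne--Kreweras involution is matrix inversion} \label{sec:inversion}

In this section we prove Theorem~\ref{thm:main}. Fix an admissible labeling $\pi$ of $\sfa^n$ over $\kk$, and let $\sigma\coloneqq\lkb\pi$. We begin with a noncommutative example.

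\begin{example}
Label $[1,1]$, $[2,2]$, $[1,2]$ in $\sfa^2$ by $x$, $y$, $z$. The corresponding values of $g$ are $x^{-1}z^{-1}\kappa$, $y^{-1}z^{-1}\kappa$, $(x^{-1}+y^{-1})\kappa$. Hence $\sigma([1,2])=\kappa^{-1}z\kappa$, and
\[U(\pi)=\begin{pmatrix}zx&zy\\0&y\end{pmatrix},\qquad
V(\sigma)=\begin{pmatrix}x^{-1}z^{-1}\kappa&x^{-1}\kappa\\0&y^{-1}\kappa\end{pmatrix},\]
in agreement with~\eqref{eq:main}.
\end{example}

For $1\le i\le n$ and $t\le\rk(p)$, let $W^i_t(p)$ be the sum of $\pi_t(p_1)\cdots\pi_t(p_s)$ over all chains $[i,n]=p_1\gtrdot\cdots\gtrdot p_s=p$. For $i\le0$ let $W^i_t(p)\coloneqq0$. Set
\[N^i_t(p)\coloneqq W^i_t(p)\,f_{t+1}(p).\]
Splitting off the last element of a chain and using the two expressions in~\eqref{eq:pit}, we get, for $1\le i\le n$,
\begin{equation} \label{eq:rec}
W^i_t(p)\,d_t(p)\,f_t(p)^{-1}=\delta_{p,[i,n]}+\sum_{q\in\sfa^n,\ q\gtrdot p}W^i_t(q)=N^i_t(p)\,u_{t+1}(p).
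\end{equation}

\begin{lemma} \label{lem:top}
We have $N^1_t(p)=\kappa$ whenever $t\le\rk(p)$.
\end{lemma}

\begin{proof}
For $p=[1,n]$ this follows from~\eqref{eq:rec}, since $u_{t+1}(p)=\kappa^{-1}$. For any other $p$, downward induction and~\eqref{eq:rec} give $N^1_t(p)\,u_{t+1}(p)=\sum_{q\gtrdot p}\kappa f_{t+1}(q)^{-1}=\kappa\,u_{t+1}(p)$.
\end{proof}

Here is our version of chain shifting.

\begin{lemma} \label{lem:shift}
For $[k,l]\in\sfa^n$, $0\le t<l-k$ and $i\le n$,
\[N^i_t([k+1,l])-N^i_t([k,l-1])=W^{i-1}_{t+1}([k,l])\,d_{t+1}([k,l]).\]
\end{lemma}

\begin{proof}
For $i\le1$ both sides vanish, by our convention and Lemma~\ref{lem:top}. So fix $i\ge2$ and $t$, and write $f=f_{t+1}$, $N=N^i_t$, $W=W^{i-1}_{t+1}$ and $p=[k,l]$. We use downward induction on $\rk(p)$. It suffices to show that
\begin{align}
N([k+1,l])-N(p)&=\begin{cases}W([k,l+1])\,f(p)&\text{if }l<n,\\ \delta_{k,i-1}\,f(p)&\text{if }l=n,\end{cases}\label{eq:right}\\
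N(p)-N([k,l-1])&=\begin{cases}W([k-1,l])\,f(p)&\text{if }k>1,\\ 0&\text{if }k=1.\end{cases}\label{eq:left}
\end{align}
Indeed, the right sides add up to $W(p)\,d_{t+1}(p)$ by the first equality in~\eqref{eq:rec}.

If $l=n$, then $p$ is the only upper cover of $s=[k+1,n]$. If $k=1$, then $p$ is the only upper cover of $s=[1,l-1]$. In either case the second equality in~\eqref{eq:rec} says that $N(s)f(p)^{-1}=\delta_{s,[i,n]}+N(p)f(p)^{-1}$. This proves the two boundary cases.

Now consider a diamond with bottom $s=[a,b]$, sides $q=[a-1,b]$ and $q'=[a,b+1]$, and top $e=[a-1,b+1]$, in which $p$ is one of the sides. Since $b<n$, the second equality in~\eqref{eq:rec} at $s$ rearranges to
\[\big(N(s)-N(q)\big)f(q)^{-1}=\big(N(q')-N(s)\big)f(q')^{-1}.\]
Call this common value $c$. Then $N(q')-N(q)=c\,(f(q)+f(q'))=c\,d_{t+1}(e)$. As $d_{t+1}(e)$ is a unit, the induction hypothesis at $e$ gives $c=W(e)$. Taking $q=p$ proves the first case of~\eqref{eq:right}, and taking $q'=p$ proves the first case of~\eqref{eq:left}.
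\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove~\eqref{eq:main} over $\kk$. Fix $1\le i\le n$. For $p$ of rank $\rho$, put
\[M(p)\coloneqq N^{i-\rho}_\rho(p)=W^{i-\rho}_\rho(p)\,d_\rho(p)\,\sigma(p).\]
Then $M([k,k])=U(\pi)_{ik}\,\sigma([k,k])$. For $k<l$, Lemma~\ref{lem:shift} with $t=l-k-1$ gives
\[M([k,l])=\big(M([k+1,l])-M([k,l-1])\big)\,\sigma([k,l]).\]
A saturated chain from $[k,k]$ to $[1,j]$ increases its right endpoint $j-k$ times. So unwinding the recurrence yields
\[M([1,j])=\sum_k(-1)^{j-k}\,U(\pi)_{ik}\,V(\sigma)_{kj}=\big(U(\pi)DV(\sigma)D\big)_{ij}.\]
On the other hand, $M([1,j])=N^{i-j+1}_{j-1}([1,j])$. This is $0$ for $i<j$ by convention. It is $0$ for $i>j$ because $[1,j]\not\subseteq[i-j+1,n]$. It is $\kappa$ for $i=j$ by Lemma~\ref{lem:top}. This proves~\eqref{eq:main}.

For uniqueness, note that $U(\pi)$ is triangular with units on the diagonal, so~\eqref{eq:main} determines $V(\sigma)$. The first row $V(\sigma)_{1j}=\sigma([1,1])\cdots\sigma([1,j])$ determines the labels $\sigma([1,j])$. For $k\ge2$ we have $V(\sigma)_{kj}=\sum_{l=k}^jV'_{kl}\,\sigma([1,l])\cdots\sigma([1,j])$, where $V'$ is the analogous matrix for the subintervals of $[2,n]$. These equations determine $V'$, and we finish by induction on $n$.

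Now let the labels be positive reals, and write $U=U(\pi)$ and $V=V(\sigma)=\kappa DU^{-1}D$. Since $\det U=\prod_p\pi(p)$, equation~\eqref{eq:minors} is Jacobi's formula for the minors of an inverse matrix. The signs in that formula are absorbed by $D$.

The Hasse diagram of $\sfa^n$ is planar, and the endpoints of our chains lie in order along its boundary. By the Lindstr\"om--Gessel--Viennot lemma, each minor of $U$ or $V$ is therefore the total weight of the families of disjoint chains with the corresponding endpoints. In particular, $Z_{[i,j]}(\pi)$ is the minor of $U$ in rows $[1,j-i+1]$ and columns $[i,j]$.

For $0\le a\le j$, apply~\eqref{eq:minors} with $I=[1,a]$ and $J=[j-a+1,j]$. The chains in a family counted on the left lie in $R_{a,j}\coloneqq\{[k,l]\in\sfa^n\colon k\le a,\ l\le j\}$. Together they have $\sum_{l\in J}l=\#R_{a,j}$ elements, so they fill $R_{a,j}$. Disjoint chains keep their left-to-right order from rank to rank, so there is just one such family: its $k$th chain runs straight from $[k,k]$ to $[k,j-a+k]$, and then straight to $[1,j-a+k]$. The minor on the right of~\eqref{eq:minors} is block triangular, and equals $Z_{[a+1,j]}(\pi)\prod_{k>j}U_{kk}$. Hence
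\[\prod_{p\in R_{a,j}}\sigma(p)=\frac{\kappa^a\,Z_{[a+1,j]}(\pi)}{U_{11}\cdots U_{jj}}.\]
Dividing the case $a=j$ by the case $a=i-1$ gives~\eqref{eq:intervals}. The last item follows from~\eqref{eq:intervals} by inclusion--exclusion.
\end{proof}

\begin{remark}
No further \emph{linear} homomesies were available. Suppose that $\sum_{p\in A}c(p)$ is homomesic for $\lk$. After subtracting multiples of the combinatorial $h_i$, we may assume that $c$ vanishes on minimal elements. The orbit of $\varnothing$ then shows that the average is $0$, and the orbit of $\{[i,j]\}$ gives $c([i,j])+\sum_{i\le k<j}c([k,k+1])=0$. Taking first $j=i+1$, and then any $j$, shows that $c=0$.
\end{remark}

\section{Homomesies for the other root posets} \label{sec:types}

In this section we prove Theorem~\ref{thm:types}. From now on birational labels are positive reals. We assume that $\sfp$ has a unique maximal element $\theta$, and we write $\sigma=\rvac\pi$.

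\subsection{A telescoping lemma}

The following criterion is in the spirit of the toggleability technique for rowmotion~\cite{Ho1,DHPP}. The difference is that the exponents may change from one sweep of toggles to the next.

\begin{lemma} \label{lem:telescope}
Let $c_0,\ldots,c_{r+1}\colon\sfp\to\zz$, where $c_t$ vanishes in ranks less than $t$. Suppose that for each $0\le t\le r$ and every positive labeling $f$,
\begin{equation} \label{eq:star}
\prod_{\rk(p)\ge t}u_f(p)^{c_t(p)}\prod_{\rk(p)\ge t+1}f(p)^{c_t(p)+c_{t+1}(p)}=\kappa^{-c_t(\theta)}\prod_{\rk(p)\ge t+2}d_f(p)^{c_{t+1}(p)}.
\end{equation}
Then $\prod_p\pi(p)^{c_0(p)}\cdot\prod_p\sigma(p)^{c_{\rk(p)}(p)}=\kappa^{c_0(\theta)+\cdots+c_r(\theta)}$.
\end{lemma}

\begin{proof}
Let $\Phi_t\coloneqq\prod_{\rk(p)\ge t}\pi_t(p)^{c_t(p)}$. By~\eqref{eq:pit}, both $\pi_t=1/(f_{t+1}u_{t+1})$ and $\pi_{t+1}=f_{t+1}/d_{t+1}$ are functions of $f_{t+1}$. So~\eqref{eq:star} with $f=f_{t+1}$ gives
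\[\frac{\Phi_{t+1}}{\Phi_t}=\kappa^{-c_t(\theta)}\prod_{\rk(p)=t}g(p)^{c_t(p)}\prod_{\rk(p)=t+1}d_g(p)^{-c_{t+1}(p)}.\]
Multiply over $0\le t\le r$, using $\Phi_{r+1}=1$, $\sigma=g/d_g$, and $d_g=1$ in rank~$0$.
\end{proof}

When checking~\eqref{eq:star} we drop the subscript $f$.

\subsection{The poset \texorpdfstring{$\sfb^n$}{Bn}}

Let $\flip([i,j])\coloneqq[N+1-j,N+1-i]$ be the reflection of $\sfa^N$. The \dfn{root poset of Type~B} is $\sfb^n\coloneqq\sfa^N/\langle\flip\rangle$ with $N=2n-1$. We name its elements by their representatives in $\sfa^N$. The formula in~\eqref{eq:HJ} then defines statistics $h_1,\ldots,h_N$ on labelings of $\sfb^n$. As in~\cite{HJ}, there is one more:
\[h_*(\pi)\coloneqq\prod_{s=0}^{n-1}\pi([n-s,n+s]).\]

\begin{cor} \label{cor:B}
On $\sfb^n$ we have $h_i(\pi)\,h_i(\sigma)=\kappa^2$ for $1\le i\le N$, and $h_*(\pi)\,h_*(\sigma)=\kappa$. Consequently $\prod_p\pi(p)\sigma(p)=\kappa^n$.
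\end{cor}

\begin{proof}
Fix $i$. For $t<i$ let $c_t$ be the indicator function of the chain $\{[i-t,l]\colon i\le l\le N\}$, and for $t\ge i$ let $c_t=0$. Suppose that $k=i-t\ge2$. For $i\le l<N$, the upper covers $[k-1,l]$ and $[k,l+1]$ of $[k,l]$ are also the lower covers of $[k-1,l+1]$. Whether or not these two coincide in $\sfb^n$, we have
\[u([k,l])\,f([k-1,l])\,f([k,l+1])=d([k-1,l+1]).\]
The product of these equations and $u([k,N])f([k-1,N])=1$ is~\eqref{eq:star}. For $t=i-1$, equation~\eqref{eq:star} is the product of $u([1,l])f([1,l+1])=1$ for $i\le l<N$ and $u(\theta)=\kappa^{-1}$. Lemma~\ref{lem:telescope} now gives $\prod_{j\ge i}\pi([i,j])\prod_{j\le i}\sigma([j,i])=\kappa$. Exchanging $\pi$ and $\sigma$ and multiplying proves the first claim.

For the second claim, write $z_s=[n-s,n+s]$, an element of rank $2s$. Let $c_t(z_s)=(-1)^t$ when $2s\ge t$, and let $c_t$ vanish elsewhere. The second product in~\eqref{eq:star} is then trivial. For $s<n-1$, the unique upper cover of $z_s$ is the unique lower cover of $z_{s+1}$, so $u(z_s)=d(z_{s+1})^{-1}$. Together with $u(z_{n-1})=\kappa^{-1}$, this gives~\eqref{eq:star}. Since $\sum_{t=0}^{2n-2}(-1)^t=1$, we get $h_*(\pi)h_*(\sigma)=\kappa$.

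The last claim follows because $\big(\prod_p\pi(p)\big)^4=h_1(\pi)\cdots h_N(\pi)\,h_*(\pi)^2$.
\end{proof}

\begin{remark} \label{rem:constant}
Corollary~\ref{cor:B} and its tropicalization are Conjectures~5.7 and~5.3 of~\cite{HJ}, except for one constant. The mean of $h_*$ is stated there as $\kappa$, whereas it is $\sqrt\kappa$ birationally and $\kappa/2$ at the PL level, as $n=1$ already shows. The printed constant is correct if each $z_s$ is counted twice, which is the normalization used in~\cite[Rem.~5.4]{HJ}.
\end{remark}

\subsection{Types \texorpdfstring{$I_2(m)$ and $H_3$}{I2(m) and H3}}

The root poset of $I_2(m)$, for $m\ge3$, consists of two minimal elements below a chain $p_1\lessdot\cdots\lessdot p_{m-2}$. The root poset of $H_3$ (drawn in~\cite[\S2]{Ho2}) has elements $1,\ldots,15$, of which $1,2,3$ are minimal. The others have the following lower covers:
\[\setlength{\arraycolsep}{4pt}
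\begin{array}{c|c|c|c|c|c|c|c|c|c|c|c}
4&5&6&7&8&9&10&11&12&13&14&15\\\hline
1,2&2,3&4,5&5&6,7&7&8&8,9&10,11&12&13&14
\end{array}\]

\begin{prop} \label{prop:HI}
Statement (a) of Theorem~\ref{thm:types} holds in types $I_2(m)$ and $H_3$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:telescope} to the indicator functions $c_t$ of sets $S_t$, where $S_0=\sfp$ and $S_t$ contains all of rank $t$.

For $I_2(m)$, take $S_t=\{p_t\}$ for $t\ge1$. Put $p_{m-1}=\widehat1$, so that $u(p)=1/f(p_{\rk(p)+1})$ for all $p$. Both sides of~\eqref{eq:star} are then $\kappa^{-1}$ for $t=0$ and $t=m-2$, and are $1$ otherwise. The resulting exponent of $\kappa$ is~$2$.

For $H_3$, the elements with two upper covers have
\[u(2)=\frac{d(6)}{f(4)f(5)},\quad u(5)=\frac{d(8)}{f(6)f(7)},\quad u(7)=\frac{d(11)}{f(8)f(9)},\quad u(8)=\frac{d(12)}{f(10)f(11)}.\]
Every other $u(p)$ is the reciprocal of a single label. Substituting these expressions verifies the following table.
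\[\begin{array}{c|l|l}
t&S_t&\text{both sides of~\eqref{eq:star}}\\\hline
0&\{1,\ldots,15\}&\kappa^{-1}d(6)\,d(8)\,d(11)\,d(12)\\
1&\{4,5,6,8,11,12\}&d(8)\,d(12)\,f(8)\,f(12)\\
2&\{6,7,8,10,12,13\}&d(11)\,d(12)\,f(12)\,f(13)\\
3&\{8,9,11,12,13,14\}&d(12)\,f(12)\,f(13)\,f(14)\\
4&\{10,\ldots,15\}&\kappa^{-1}\\
5,6,7&\{t+7\}&1\\
8&\{15\}&\kappa^{-1}
\end{array}\]
Exactly three of the sets contain $\theta=15$, so the exponent of $\kappa$ is~$3$.
\end{proof}

\subsection{The remaining types}

The obstruction in the simply laced types is the following PL computation.

\begin{example} \label{ex:D4}
Let the simple roots of $D_4$ be $a_1,a_2,a_3,c$, with $c$ central. The other positive roots are $b_i=a_i+c$, then $e_k=a_i+a_j+c$ for $\{i,j,k\}=\{1,2,3\}$, and then one root in each of ranks $3$ and $4$. Take $\kappa=2$, and let $\pi\in2\,\calc(\sfp)$ be the indicator function of $\{b_1,b_2,e_1,e_3\}$. The top two roots have $f_t=2$ throughout, and the other values are
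\[\begin{array}{c|cccc}
&(a_1,a_2,a_3)&c&(b_1,b_2,b_3)&(e_1,e_2,e_3)\\\hline
f_0&(0,0,0)&0&(1,1,0)&(2,1,2)\\
f_1&(0,0,1)&0&(0,0,1)&(1,2,1)\\
f_2&&&(1,1,1)&(2,1,1)\\
f_3&&&&(1,2,2)
\end{array}\]
So $\sigma$ is the indicator function of $\{a_3,b_1,b_2,e_2,e_3\}$, and $\sum_p(\pi(p)+\sigma(p))=9\ne4\kappa$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
That (c) implies (a) is the content of~\eqref{eq:intervals}, Corollary~\ref{cor:B} and Proposition~\ref{prop:HI}. Tropicalizing (a) gives (b).

It remains to refute (b) in types $D_n$ ($n\ge4$), $E_6$, $E_7$, $E_8$ and $F_4$. By scaling we may use any $\kappa>0$. PL rowvacuation sends $0$ to the labeling that is $\kappa$ on the minimal elements and $0$ elsewhere. So (b) would force $\sum_p(\pi(p)+\sigma(p))=n\kappa$ on $\kappa\,\calc(\sfp)$. In type $F_4$, Defant and Hopkins~\cite[\S1]{DH} found that this already fails for an antichain.

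In the other types, the roots supported on a $D_4$ subdiagram form an order ideal $\sfq$. We argue as in the parabolic restriction property of~\cite[\S2]{DH}. Take $\kappa=2$ and extend the labeling of Example~\ref{ex:D4} by zero. All the $f_t(p)$ lie in $[0,2]$. By~\eqref{eq:pit} we have $f_1(p)=\min_{q\gtrdot p}f_1(q)-\pi(p)$, so $f_1$ equals $2$ outside $\sfq$ and is as in the example on $\sfq$. Every nonsimple root outside $\sfq$ covers a root outside $\sfq$. Hence the later toggles keep the value $2$ outside $\sfq$, and these values do not affect the toggles in $\sfq$. Therefore $\sigma$ is as in the example on $\sfq$, is $2$ on the other $n-4$ simple roots, and is $0$ elsewhere. The total is $2n+1\ne n\kappa$.
\end{proof}

\section{The OY-invariant} \label{sec:oy}

We first recall $\oyb$ from~\cite[Def.~7.3]{HJ}, with its factors regrouped. For $2\le i\le j\le n$, let $S_{ij}$ be the total weight of the saturated chains in $\sfa^n$ that start at $[i-1,i-1]$ or $[i,i]$ and end at $[i-1,j-1]$ or $[i,j]$. Let $S'_{ij}$ be the total weight of those ending at $[i-1,j-1]$; this also makes sense for $j=n+1$. Then
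\[\oyb(\pi)\coloneqq L(\pi)\,L(\flip\pi),\qquad\text{where } L(\pi)\coloneqq\prod_{2\le i\le j\le n}\frac{S_{ij}}{S'_{ij}}.\]

With $U=U(\pi)$, define
\[w_0(\pi)\coloneqq\frac{\kappa}{U_{11}},\qquad w_i(\pi)\coloneqq\frac{U_{ii}+U_{i,i+1}}{U_{i+1,i+1}}\quad(0<i<n),\qquad w_n(\pi)\coloneqq U_{nn},\]
and put $w_{n+1+i}(\pi)\coloneqq w_i(\flip\pi)$ for $0\le i\le n$. The resulting word rotates under rowmotion, much as the birational Stanley--Thomas word of a rectangle does~\cite{JR2}.

\begin{prop} \label{prop:word}
We have $w_i(\row\pi)=w_{i+1}(\pi)$, with indices modulo $2n+2$.
\end{prop}

\begin{proof}
The case $n=1$ is immediate, so let $n\ge2$. Since $\row$ commutes with $\flip$, we may assume that $0\le i\le n$. Write $U'=U(\row\pi)$ and $g_k=f_1([k,k])=(\row\pi)([k,k])$. Lemma~\ref{lem:top} gives $g_k=\kappa/U_{1k}$. In particular $w_0(\pi)=g_1$, and so $w_{n+1}(\pi)=g_n=U'_{nn}=w_n(\row\pi)$.

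For $1\le j,k<n$, Lemma~\ref{lem:shift} with $t=0$ says that
\[E_{jk}\coloneqq W^j_1([k,k+1])=\frac{U_{j+1,k+1}\,g_{k+1}-U_{j+1,k}\,g_k}{g_k+g_{k+1}}.\]
Also $U'_{jj}=g_jE_{jj}$ and $U'_{j,j+1}=g_{j+1}(E_{jj}+E_{j,j+1})$, where $E_{n-1,n}\coloneqq0$. Setting $\gamma_j\coloneqq g_jg_{j+1}/(g_j+g_{j+1})$ and using $U_{j+1,j}=0$, we obtain
\[U'_{jj}=\gamma_j\,U_{j+1,j+1},\qquad
U'_{jj}+U'_{j,j+1}=\begin{cases}\gamma_{j+1}\,(U_{j+1,j+1}+U_{j+1,j+2})&\text{if }j<n-1,\\ g_n\,U_{nn}&\text{if }j=n-1.\end{cases}\]
These formulas give the claim for $0<i<n$. Finally, $\kappa/\gamma_1=U_{11}+U_{12}$, so $\kappa/U'_{11}=w_1(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oy}]
We have $S'_{i,j+1}=\pi([i-1,j])\,S_{ij}$ and $S'_{ii}=\pi([i-1,i-1])$. So for fixed $i$ the product over $j$ telescopes:
\[\prod_{j=i}^n\frac{S_{ij}}{S'_{ij}}=\frac{S'_{i,n+1}}{\prod_{j\ge i-1}\pi([i-1,j])}=\frac{U_{i-1,i-1}+U_{i-1,i}}{U_{i-1,i-1}}.\]
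Hence $\kappa L=w_0w_1\cdots w_n$ and $\kappa^2\oyb=w_0w_1\cdots w_{2n+1}$. Since $w_0(\pi)=(\row\pi)([1,1])$, Proposition~\ref{prop:word} shows that $(\row^t\pi)([1,1])=w_{t-1}(\pi)$ for all $t\in\zz$. This sequence repeats after $2n+2$ steps, which proves the formula and the invariance under $\row$. By~\eqref{eq:known},
\[(\row^t\lkb\pi)([1,1])=(\lkb\row^{-t}\pi)([1,1])=(\row^{1-t}\pi)([1,1]).\]
So $\lkb$ reverses the sequence, and it too preserves $\oyb$.
\end{proof}

\section{Counting fixed points} \label{sec:fixed}

In this section all maps are piecewise-linear, $\sfp=\sfa^n$, and $\kappa=m$. A \dfn{$\sfp$-partition} is an order-preserving map $\sfp\to\{0,\ldots,m\}$. Toggles permute the $\sfp$-partitions, and $\nabla$ maps them bijectively onto the integer points of $m\,\calc(\sfp)$~\cite{St}. So we must count the $\sfp$-partitions fixed by $\rvacF$.

We use two known results. The first is the tropicalization of a theorem of Grinberg and Roby.

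\begin{thm}[{\cite{GR1}; see also~\cite[\S4]{HJ}}] \label{thm:period}
On $\sfa^n$ we have $\rowF^{n+1}=\flip$.
\end{thm}

The second is an identity of Okada for intermediate symplectic characters, with all variables set to $1$. We state only the cases we need, with the alphabet renumbered.

\begin{thm}[{Okada~\cite[Thm.~3.1(2) and Prop.~2.2]{Ok}}] \label{thm:okada}
Let $a\ge1$, $b\in\{a-1,a\}$, $s\ge0$ and $\varepsilon\in\{0,1\}$. Consider the semistandard tableaux with entries at most $a+b$ in which every entry of row $i$ is at least $2i-1$. The number of these whose shape $(\nu_1,\ldots,\nu_a)$ has all $\nu_i\in\{\varepsilon,\varepsilon+2,\ldots,\varepsilon+2s\}$ is $\Omega_a(s)\,\Omega_b(s+\varepsilon)$.
\end{thm}

According to~\cite[Lem.~6.3]{HJ}, $\rvacF\circ\rowF$ is conjugate to $\flip$. Our key step is a companion statement for $\rvacF$ itself. Call the set of elements fixed by $\flip$ the \dfn{axis}, and let $\mathbf s$ be the product of the (commuting) toggles along the axis.

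\begin{lemma} \label{lem:conjugate}
There is a product of toggles $\psi$ with $\psi\circ\rvacF=\flip\circ\,\mathbf s\circ\psi$.
\end{lemma}

\begin{proof}
We slice a rowmotion orbit in different ways, as in the conjugacy and recombination arguments of~\cite{SW,EP}. A \dfn{trajectory} is a real array $F(p,T)$, defined for $p\in\sfp$ and integers $T\equiv\rk(p)\pmod2$, such that
\begin{equation} \label{eq:trajectory}
F(p,T-1)+F(p,T+1)=\max_{q\lessdot p}F(q,T)+\min_{q\gtrdot p}F(q,T)
\end{equation}
whenever $T\not\equiv\rk(p)$. Here $F(\widehat0,\cdot)=0$ and $F(\widehat1,\cdot)=m$. A \dfn{clock} is a function $\tau\colon\sfp\to\zz$ with $\tau(p)\equiv\rk(p)\pmod2$ that changes by $\pm1$ along each cover relation. Put $F_\tau(p)\coloneqq F(p,\tau(p))$.

We claim that for any clocks $\tau$ and $\tau'$, there is one product of toggles that takes $F_\tau$ to $F_{\tau'}$ for all trajectories $F$. If $\tau\ne\tau'$, we may assume by symmetry that $\tau(p)<\tau'(p)$ for some $p$. Choose such a $p$ with $\tau(p)$ least. A neighbor $q$ with $\tau(q)=\tau(p)-1$ would have $\tau'(q)\ge\tau'(p)-1>\tau(q)$, contrary to this choice. So every neighbor has $\tau(q)=\tau(p)+1$. Raising $\tau(p)$ by $2$ therefore gives a clock closer to $\tau'$, and by~\eqref{eq:trajectory} it changes $F_\tau$ by the toggle at $p$. The claim follows by induction.

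Let $\psi$ be such a product from the clock $-\rk$ to the clock
\[\tau([i,j])\coloneqq\begin{cases}i+j+2&\text{if }i+j\le n,\\ i+j&\text{if }i+j>n.\end{cases}\]
Given $f$, the array $F(p,2t-\rk(p))\coloneqq(\rowF^tf)(p)$, for $t\in\zz$, is a trajectory with $F_{-\rk}=f$. The array $F^*(p,T)\coloneqq F(p,2-T)$ is also a trajectory, and $F^*_{-\rk}=\rvacF f$ by~\eqref{eq:known}. Thus $\psi f=F_\tau$ and $\psi\rvacF f=F^*_\tau$. By Theorem~\ref{thm:period},
\[F^*_\tau(p)=F(p,2-\tau(p))=F(\flip p,\,2n+4-\tau(p)).\]
Off the axis we have $\tau(p)+\tau(\flip p)=2n+4$, so this equals $F_\tau(\flip p)$. On the axis we have $\tau(p)=n+1$, while every neighbor of $p$ has $\tau=n+2$. So there $F^*_\tau(p)=F(p,n+3)$ is the result of toggling $F_\tau$ at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The case $n=1$ is clear, so let $n\ge2$. Put $a=\lfloor n/2\rfloor$ and $b=\lfloor(n-1)/2\rfloor$. By Lemma~\ref{lem:conjugate}, we may count the $\sfp$-partitions $f$ fixed by $\flip\circ\,\mathbf s$. These are the $\flip$-symmetric ones that are fixed by every toggle on the axis.

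For $2\le c\le n$, let $\nu^{(c)}$ be the partition with parts $\nu^{(c)}_i=f([i,c-i])$ for $1\le i\le\lfloor c/2\rfloor$. The order relations to the left of the axis say that $\nu^{(c+1)}_i\ge\nu^{(c)}_i\ge\nu^{(c+1)}_{i+1}$. Such a sequence of partitions is the same as a semistandard tableau whose entries less than $c$ occupy $\nu^{(c)}$. This tableau has shape $\nu\coloneqq\nu^{(n)}$ and entries at most $n-1=a+b$. The bounds on the numbers of parts say that the entries of row $i$ are at least $2i-1$.

Put $\nu_0=m$ and $\nu_{a+1}=0$. For $1\le i\le\lceil n/2\rceil$, the axis element $[i,n+1-i]$ has upper covers labeled $\nu_{i-1}$ and lower covers labeled $\nu_i$. So its label must be $(\nu_{i-1}+\nu_i)/2$. This gives a $\sfp$-partition if and only if $\nu_1\le m$ and $\nu_i\equiv m\pmod2$ for all $i\le\lceil n/2\rceil$. When $n$ is odd, the condition for $i=a+1$ says that $m$ is even, so there are no fixed points if $mn$ is odd. Otherwise, Theorem~\ref{thm:okada} with $m=2s+\varepsilon$ gives the count $\Omega_a(\lfloor m/2\rfloor)\,\Omega_b(\lceil m/2\rceil)$.
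\end{proof}

\begin{example}
For $n=4$ and $m=2$, the shapes $(0,0)$, $(2,0)$ and $(2,2)$ contribute $1$, $6$ and $3$ tableaux. The total is $10=\Omega_2(1)\,\Omega_1(1)$. For $n=2k$ and $m=1$, the formula gives $\Omega_{k-1}(1)$, the $k$th Catalan number, which is Panyushev's count.
\end{example}

\section{Future directions} \label{sec:future}

We close with three problems that we have not resolved.

\subsection{Matrix identities in other types}
Our homomesies for $\sfb^n$ and $H_3$ were proved by telescoping. It would be good to see them as the diagonal of an identity like~\eqref{eq:main}, ideally one that is uniform across the coincidental types.

\subsection{A bijection for the fixed points}
By Theorem~\ref{thm:fixed}, the fixed points of $\lkpl$ are equinumerous with pairs of $\sfp$-partitions of about half the size and half the height. Is there a piecewise-linear bijection?

\subsection{Multisegment duality}
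The tropicalization of~\eqref{eq:closed} resembles the formula of Knight and Zelevinsky~\cite{KZ} for the multisegment duality. Reading $\pi([i,j])$ as the multiplicity of the segment $[i,j]$, we expect that duality to be the PL map $\row^{-1}\circ\lkpl$.

\end{document}
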